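\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\aff}{Aff}
\DeclareMathOperator{\emb}{Emb}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\prob}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ka}{\overline{K}_1^{\mathrm{alg}}}
\newcommand{\uK}{\underline{K}}
\newcommand{\Wa}{W_\infty^{\mathrm{alg}}}

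\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Couplings, fluxes and the geometry of embedding spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the distance between unitary orbits of embeddings of a generalised dimension drop algebra over a compact length space $X$ into a simple, separable, unital, nuclear, $\mathcal{Z}$-stable $\mathrm{C}^*$-algebra $B$ with an arbitrary nonempty trace simplex. For embeddings that agree on total $K$-theory, this distance equals the $\infty$-Wasserstein distance if $K^1(X)$ is torsion or $B$ has real rank zero, and otherwise the formula fails. When $X$ is a polyhedron, we determine the distance up to Lipschitz equivalence for every $B$. The answer is a transport metric in which Hausdorffised algebraic $K_1$ acts on closed differential forms of odd degree, degree $k$ contributing with exponent $1/k$. This addresses a problem raised by Jacelon. For example, the classes of embeddings of $C(\mathbb{S}^3)$ into $\mathcal{Z}$ that induce Haar measure form a circle of Hausdorff dimension three. We also show that every compact metric space is observed by a projectionless classifiable $\mathrm{C}^*$-algebra with a core whose unitary distance is exactly $W_\infty$.
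\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the metric geometry of spaces of embeddings of $\cs$-algebras, as developed in \cite{JST,JSV,J21,J25,J26}. It has three aims:
\begin{enumerate}[(I)]
\item to decide when the distance between unitary orbits is a Wasserstein distance;
\item to find what replaces the Wasserstein distance in the remaining cases;
\item to obtain simple domains with this geometry over every compact metric space.
\end{enumerate}

Throughout, \emph{$B$ is a simple, separable, unital, nuclear, $\js$-stable $\cs$-algebra with $T(B)\neq\emptyset$}. Given a compact, connected metric space $(X,\rho)$, distinct points $x_0,x_1\in X$ and $p,q\in\nn$, the generalised dimension drop algebra is
\[
X_{p,q}=\{f\in C(X,M_p\otimes M_q)\mid f(x_0)\in M_p\otimes1,\ f(x_1)\in1\otimes M_q\}.
\]
In particular, $X_{1,1}=C(X)$. Its canonical nucleus $\cD$ is the compact set of self-adjoint $1$-Lipschitz elements of norm at most a fixed number, which can be any number that is at least $\frac12\diam X$. Traces on $X_{p,q}$ correspond to probability measures on $X$. For unital embeddings $\varphi,\psi\colon X_{p,q}\to B$, let $\mu_\tau$ and $\nu_\tau$ be the measures of $\tau\circ\varphi$ and $\tau\circ\psi$, and put
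\[
d_U(\varphi,\psi)=\inf_{u\in U(B)}\sup_{f\in\cD}\|\varphi(f)-u\psi(f)u^*\|,\qquad
W_\infty(\varphi,\psi)=\sup_{\tau\in T(B)}W_\infty(\mu_\tau,\nu_\tau).
\]

The distance formulas in Jacelon's paper \cite{J25} are all derived from \cite[Theorem 6.6]{J25}. That theorem gives $d_U=W_\infty$ for embeddings that agree on $K$-theory, under three hypotheses. First, $X$ is a Riemannian manifold of dimension at least three, with an intrinsic metric equivalent to the Riemannian one. Second, $K_*(X_{p,q})$ is finitely generated and torsion free. Third, either $B$ is monotracial and $K_1(X_{p,q})=0$, or $B$ has real rank zero and a compact, finite-dimensional tracial boundary. Similar hypotheses appear in \cite{JSV}, \cite[Theorem 3.1]{J21} and the later paper \cite{J26}. Arbitrary trace simplices were handled over the interval in \cite{JST,J21}, and for normal elements of real rank zero algebras by Hu and Lin \cite{HL}.

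Our first theorem gives the exact range of the formula over length spaces. We write $\uK$ for total $K$-theory. If $K_*(X_{p,q})$ is torsion free, then $\uK(\varphi)=\uK(\psi)$ just means $K_*(\varphi)=K_*(\psi)$.

\begin{thm}\label{thm:a}
Let $(X,\rho)$ be a compact metric space whose open balls are connected, for example a compact length space. Suppose that $K^1(X)$ is a torsion group or that $B$ has real rank zero. Then
\[
d_U(\varphi,\psi)=W_\infty(\varphi,\psi)
\]
for all unital embeddings $\varphi,\psi\colon X_{p,q}\to B$ with $\uK(\varphi)=\uK(\psi)$. If neither hypothesis holds, then for every $\varphi$ there is such a $\psi$ with $W_\infty(\varphi,\psi)=0<d_U(\varphi,\psi)$.
\end{thm}

The proofs in \cite{JSV,J25} move one measure close to another by a homeomorphism of $X$, and this needs room in $X$. We use couplings instead. Lazar's selection theorem chooses them affinely over $T(B)$, and the existence part of the classification of embeddings \cite{CGSTW} realises them in $B$.

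The failure in the last sentence of Theorem~\ref{thm:a} is caused by the Hausdorffised unitary algebraic $K_1$-group $\Ka$. Its role in uniqueness theorems goes back to Nielsen and Thomsen \cite{NT}; see also Cantier \cite{Can}. The introduction of \cite{J25} asks for a geometric picture of embedding spaces that takes this invariant into account. Our main theorem supplies one for \emph{metric polyhedra}. By this we mean finite, connected simplicial complexes of positive dimension in Euclidean space, with an intrinsic metric that is Lipschitz equivalent to the Euclidean distance. Compact, connected Riemannian manifolds are examples, via smooth triangulation, and so are the simplicial balls and spheres of \cite{J25}.

A \emph{flux} from $\varphi$ to $\psi$ is an $\aff T(B)$-valued lift $\xi$ of $\Ka(\psi)-\Ka(\varphi)$ that is compatible with traces (Definition~\ref{def:flux}). Through the Chern character, it pairs with closed forms $\omega$ of odd degree on $X$ (Lemma~\ref{lem:pairing}). Write $|\omega|_r(x)=\sup_{\rho(x,y)<r}|\omega(y)|$. We define $\Wa(\varphi,\psi)$ to be the infimum of those $r>W_\infty(\varphi,\psi)$ for which there is a flux $\xi$ from $\varphi$ to $\psi$ with
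\begin{equation}\label{eq:cap}
|\langle\xi,\omega\rangle(\tau)|\le r^k\int_X|\omega|_r\,d\mu_\tau \tag{$*$}
\end{equation}
for all $\tau\in T(B)$, all odd $k$ and all closed $k$-forms $\omega$. This is a capacity constraint: little flux can pass through a region of small measure.

\begin{thm}\label{thm:b}
Let $(X,\rho)$ be a metric polyhedron with distinct points $x_0,x_1$. There is a constant $C$ such that, for all $p,q$, all $B$ and all unital embeddings $\varphi,\psi\colon X_{p,q}\to B$ with $\uK(\varphi)=\uK(\psi)$,
\[
C^{-1}\min\{\Wa(\varphi,\psi),1\}\le d_U(\varphi,\psi)\le C\min\{\Wa(\varphi,\psi),1\}.
\]
\end{thm}

Thus Theorem~\ref{thm:b} gives up an exact formula in exchange for having no hypotheses on $K$-groups, real rank or measures. For the first inequality, we represent a closed form by a unitary with $\mathrm{II}_1$ factor coefficients, controlling both its Lipschitz constant and its local rank. Lipschitz control of $K$-theory classes is due to Wang, Xie and Yu \cite{WXY}; the rank control is the extra feature needed here. For the second inequality, we construct one path of homomorphisms with nonzero flux over one manifold in each odd dimension. We then transplant it to all cycles at all scales, using Gaifullin's realisation of cycles by finite covers \cite{Gai}.

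The resulting metric resembles the one in the ball--box theorem of sub-Riemannian geometry.

\begin{thm}\label{thm:c}
Let $X$ be a closed, connected Riemannian manifold of positive dimension. Consider the approximate unitary equivalence classes of unital embeddings $C(X)\to\js$ that induce normalised volume and agree on $\uK$ with a point evaluation. They form a torus $H_{\mathrm{odd}}(X;\rr)/\Gamma$, on which $d_U$ is Lipschitz equivalent to
\[
(\xi,\eta)\mapsto\min_{\gamma\in\Gamma}\ \max_{k\ \mathrm{odd}}\|(\xi-\eta-\gamma)_k\|^{1/k}.
\]
In particular, this torus has Hausdorff dimension $\sum_{k\ \mathrm{odd}}k\dim H_k(X;\rr)$.
\end{thm}

Finally, we consider simple domains. The first theorem of \cite{J25} provides projectionless, classifiable tracial Wasserstein spaces observing certain Alexandrov spaces with two-sided curvature bounds. For balls and odd spheres, their embeddings into monotracial codomains are measured there by a pro-$W_\infty$ metric \cite[Corollary 6.7]{J25}. Existence in fact holds over every compact metric space, for soft reasons. The substance of our last theorem is that a suitable core, different from the one in \cite{J25}, yields $W_\infty$ itself for every codomain.

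\begin{thm}\label{thm:d}
Let $(X,\rho)$ be a nonempty compact metric space and let $\fp\in[1,\infty]$. Every classifiable $\cs$-algebra $A$ with $T(A)\cong\prob(X)$ is a tracial $\fp$-Wasserstein space observing $(X,\rho)$, and there is a projectionless such $A$ with the ordered $K$-theory of $\mathbb{C}$. Every such $A$ has a core $\cL$ for which
\[
d_U(\varphi,\psi)|_{\cL}=W_\infty(\varphi,\psi)
\]
for all $B$ and all unital $^*$-homomorphisms $\varphi,\psi\colon A\to B$.
\end{thm}

\subsection*{Organisation}
Section~\ref{sec:flux} introduces fluxes and extracts a coupling principle from classification. Section~\ref{sec:exact} proves Theorem~\ref{thm:a}. The two inequalities of Theorem~\ref{thm:b} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:geometry} contains the proofs of Theorems~\ref{thm:c} and~\ref{thm:d}.

\begin{notation}
We use the following conventions.
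\begin{itemize}
\item \emph{Classifiable} means unital, simple, separable, nuclear, $\js$-stable and satisfying the UCT. The set of unital embeddings $A\to B$ is $\emb(A,B)$, and $\sim_{au}$ is approximate unitary equivalence.
\item For self-adjoint $a\in A$, we write $\widehat a\in\aff T(A)$ for $\tau\mapsto\tau(a)$. The map on $\aff T(\cdot)$ induced by $\varphi$ is $\widehat\varphi$. A positive, unital, linear map $\gamma\colon\aff T(A)\to\aff T(B)$ is \emph{faithful} if its dual sends every trace on $B$ to a faithful trace on $A$.
\item Homomorphisms and traces are extended to matrices, the latter without normalisation. The normalised trace on $M_{pq}$ is $\tr$. The trace on matrices over a $\mathrm{II}_1$ factor is $\Tr$, and $\cR$ is the hyperfinite $\mathrm{II}_1$ factor.
\item $\prob(X)$ is the simplex of Borel probability measures on $X$, and $U_r$ is the open $r$-neighbourhood of $U\subseteq X$. The distance $W_\infty(\mu,\nu)$ is the infimum of those $r$ with $\mu(U)\le\nu(U_r)$ for all closed $U$. It is also the least $r$ for which $\mu$ and $\nu$ have a coupling supported in $\{\rho\le r\}$, and it is weak$^*$-lower semicontinuous (see \cite{GS}).
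\end{itemize}
\end{notation}

\section{Fluxes and couplings}\label{sec:flux}

We first recall some material from \cite[Sections 2 and 3]{CGSTW}. For unital $A$, the group $\Ka(A)$ is the quotient of $U_\infty(A)$ by the closure of its commutator subgroup. We write it additively. There is a natural exact sequence
\[
\aff T(A)\xrightarrow{\ \Th_A\ }\Ka(A)\longrightarrow K_1(A)\longrightarrow0,\qquad \Th_A(\widehat a)=[e^{2\pi ia}],
\]
and $\ker\Th_A$ is the closure of the image of the pairing map $K_0(A)\to\aff T(A)$. There are also natural homomorphisms $\zeta^{(n)}\colon K_0(A;\zz/n)\to\Ka(A)$ lifting the Bockstein maps $K_0(A;\zz/n)\to K_1(A)$. Their domains are torsion groups.

\begin{theorem}[{\cite[Theorem B and Definition 3.5]{CGSTW}}]\label{thm:class}
Let $A$ be unital, separable and nuclear and satisfy the UCT. Then $\varphi\mapsto(\uK(\varphi),\Ka(\varphi),\widehat\varphi)$ is a bijection from $\emb(A,B)/\!\sim_{au}$ onto the set of triples $(\alpha,\beta,\gamma)$ of the following kind. The map $\alpha\colon\uK(A)\to\uK(B)$ is a morphism of total $K$-theory preserving the class of the unit, $\beta\colon\Ka(A)\to\Ka(B)$ is a homomorphism, and $\gamma\colon\aff T(A)\to\aff T(B)$ is faithful. Together they commute with the pairing maps, the maps $\Th$, the maps $\Ka\to K_1$ and the maps $\zeta^{(n)}$.
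\end{theorem}

We call such an $A$ \emph{admissible} if it has traces and they all agree on $K_0(A)$. For connected $X$, the algebra $X_{p,q}$ is admissible, since it is of type I and its projections have constant rank. The Mayer--Vietoris sequence (as in \cite[Proposition 1.16]{J25}) shows that the inclusion $X_{p,q}\subseteq M_{pq}(C(X))$ induces a surjection
\begin{equation}\label{eq:k1}
K_1(X_{p,q})\to K^1(X)\quad\text{with kernel }\zz/\gcd(p,q).
\end{equation}

\begin{definition}\label{def:flux}
A \emph{flux} from a unital $^*$-homomorphism $\varphi\colon A\to D$ to another one $\psi\colon A\to D$ is a homomorphism $\xi\colon\Ka(A)\to\aff T(D)$ such that
\[
\xi\circ\Th_A=\widehat\psi-\widehat\varphi\qquad\text{and}\qquad\Th_D\circ\,\xi=\Ka(\psi)-\Ka(\varphi).
\]
\end{definition}

Fluxes add along chains of homomorphisms, and the notion depends only on the $\sim_{au}$-classes of $\varphi$ and $\psi$.

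The basic example comes from the de la Harpe--Skandalis determinant \cite{dHS}. This assigns to a continuous path $(u_t)$ in $U_m(D)$ an element $\Det(u_t)\in\aff T(D)$, given for smooth paths by $\tau\mapsto\frac1{2\pi i}\int\tau(\dot u_tu_t^*)\,dt$. It is additive under pointwise products and continuous in the path. It satisfies $\Th_D(\Det(u_t))=[u_1]-[u_0]$ and $\Det(e^{2\pi ia_t})=\widehat a_1-\widehat a_0$. So, for a point-norm continuous path $(j_t)_{t\in[0,1]}$ of unital $^*$-homomorphisms $A\to D$, the formula
\[
\xi_j([u])=\Det(j_t(u))
\]
defines a flux from $j_0$ to $j_1$.

\begin{lemma}\label{lem:flux}
Let $A$ be admissible.
\begin{enumerate}[(1)]
\item Let $\theta\colon A\to B$ be a unital $^*$-homomorphism and let $\gamma\colon\aff T(A)\to\aff T(B)$ be faithful. There is a homomorphism $\xi\colon\Ka(A)\to\aff T(B)$ with $\xi\circ\Th_A=\gamma-\widehat\theta$. Every such $\xi$ is a flux from $\theta$ to some $\psi\in\emb(A,B)$ with $\uK(\psi)=\uK(\theta)$, and this $\psi$ is unique up to $\sim_{au}$.
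\item Let $\varphi,\psi\in\emb(A,B)$ agree on $\uK$. Suppose that the classes of $v_1,\dots,v_b\in U_\infty(A)$, $b\ge0$, form a basis of $K_1(A)$ modulo torsion. Choose $h_i\in\aff T(B)$ with $\Th_B(h_i)=[\psi(v_i)]-[\varphi(v_i)]$. Then there is a flux $\xi$ from $\varphi$ to $\psi$ with $\xi([v_i])=h_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $\Th_A$ consists of constants, on which $\gamma-\widehat\theta$ vanishes. So $\xi$ is well defined on the range of $\Th_A$, and it extends because $\aff T(B)$ is divisible. Consider the triple $(\uK(\theta),\Ka(\theta)+\Th_B\circ\,\xi,\gamma)$. It commutes with the pairing maps by admissibility. It commutes with the $\zeta^{(n)}$ because $\xi$ vanishes on torsion elements. The other conditions are immediate, so Theorem~\ref{thm:class} applies.

(2) Let $G\subseteq\Ka(A)$ be the preimage of the torsion subgroup of $K_1(A)$, so that $\Ka(A)=G\oplus\bigoplus_i\zz[v_i]$. Define $\xi$ on $G$ as in (1), with $\theta=\varphi$ and $\gamma=\widehat\psi$, and set $\xi([v_i])=h_i$. Every torsion element of $K_1(A)$ is in the range of a Bockstein map, so $G$ is generated by the ranges of $\Th_A$ and the $\zeta^{(n)}$. The maps $\Th_B\circ\,\xi$ and $\Ka(\psi)-\Ka(\varphi)$ agree on the range of $\Th_A$ and on each $[v_i]$. Both vanish on the range of each $\zeta^{(n)}$, the second because $\uK(\varphi)=\uK(\psi)$.
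\end{proof}

The following principle is the source of all of our upper bounds.

\begin{proposition}\label{prop:coupling}
Let $A$ and $E$ be admissible. Let $j_0,j_1\colon A\to E$ and $e\colon E\to A$ be unital $^*$-homomorphisms with $ej_0=ej_1=\id_A$. Let $\varphi\in\emb(A,B)$, and let $\gamma\colon\aff T(E)\to\aff T(B)$ be faithful with $\gamma\widehat{j_0}=\widehat\varphi$. Then there are $\varphi'\sim_{au}\varphi$ and $\psi\in\emb(A,B)$ such that $\uK(\psi)=\uK(\varphi)$, $\widehat\psi=\gamma\widehat{j_1}$ and
\[
\|\varphi'(f)-\psi(f)\|\le\|j_0(f)-j_1(f)\|\qquad(f\in A).
\]
If $j_0$ and $j_1$ are joined by a path $(j_t)$, then $\gamma\circ\xi_j$ is a flux from $\varphi$ to $\psi$.
\end{proposition}

\begin{proof}
Put $\theta=\varphi e$ and choose $\xi'$ with $\xi'\circ\Th_E=\gamma-\widehat\theta$. Let $\xi=\xi'\circ(\id-\Ka(j_0e))$. Since $(\gamma-\widehat\theta)\widehat{j_0}=0$, we still have $\xi\circ\Th_E=\gamma-\widehat\theta$, and now also $\xi\circ\Ka(j_0)=0$. By Lemma~\ref{lem:flux}(1), $\xi$ is a flux from $\theta$ to an embedding $\Theta\colon E\to B$ with $\uK(\Theta)=\uK(\theta)$ and $\widehat\Theta=\gamma$. Then $\varphi'=\Theta j_0$ has the same invariant as $\varphi$, so $\varphi'\sim_{au}\varphi$. The embedding $\psi=\Theta j_1$ has the stated properties.
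\end{proof}

\section{The Wasserstein formula}\label{sec:exact}

In this section, $(X,\rho)$ is compact with connected open balls, and $A=X_{p,q}$. The first inequality below is known (see \cite[Corollary 3.6]{JSV}), but its proof is short.

\begin{lemma}\label{lem:easy}
For $\varphi,\psi\in\emb(A,B)$, we have $W_\infty(\varphi,\psi)\le d_U(\varphi,\psi)\le4\diam X$.
\end{lemma}

\begin{proof}
Let $r>d_U(\varphi,\psi)$, and conjugate $\psi$ so that it is within $r$ of $\varphi$ on $\cD$. For closed, nonempty $U\subseteq X$, the function $f=\rho(\cdot,U)$ lies in $\cD+\rr1$, so $\|\varphi(f)-\psi(f)\|\le r$. Hence the spectral projections $1_{\{0\}}(\varphi(f))$ and $1_{(r,\infty)}(\psi(f))$ in $\pi_\tau(B)''$ have zero meet. Their traces therefore sum to at most $1$, that is, $\mu_\tau(U)\le\nu_\tau(\{f\le r\})$.

For $f\in\cD$, applying $\id\otimes\tr$ to $f(x_0)-f(x_1)$ shows that $f(x_0)$ is within $\diam X$ of a scalar. So $f$ is within $2\diam X$ of a scalar, which gives the second inequality.
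\end{proof}

Let $Y_r$ be the closure of $\{(x,y)\in X\times X\mid\rho(x,y)<r\}$. It is connected, because each set $\{x\}\times B_r(x)$ is connected and meets the connected diagonal.

We use Lazar's selection theorem \cite[Theorem 3.1]{Laz} in the following form. Let $S$ assign to each point $\tau$ of a Choquet simplex a nonempty, closed, convex subset of a Fr\'echet space. Suppose that $S$ is lower semicontinuous and \emph{affine}, meaning that $tS(\tau)+(1-t)S(\tau')\subseteq S(t\tau+(1-t)\tau')$ for $t\in[0,1]$. Then $S$ has a continuous affine selection. The value of the selection at one extreme point can be prescribed, since shrinking $S$ to a singleton there preserves the hypotheses.

\begin{lemma}\label{lem:select}
Let $\tau\mapsto\mu_\tau$ and $\tau\mapsto\nu_\tau$ be continuous affine maps from $T(B)$ to the faithful measures in $\prob(X)$, with $W_\infty(\mu_\tau,\nu_\tau)<r$ for all $\tau$. Then there is a continuous affine family of couplings $\pi_\tau$ of $\mu_\tau$ and $\nu_\tau$, each with support exactly $Y_r$.
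\end{lemma}

\begin{proof}
We first recall that
\begin{equation}\label{eq:cont}
\mu_n\to\mu\text{ weak}^*\text{ and }\mu\text{ faithful}\quad\Longrightarrow\quad W_\infty(\mu_n,\mu)\to0
\end{equation}
(cf.\ \cite[Proposition 2.2]{J21}). Indeed, cover $X$ by finitely many closed sets of diameter less than $\eps$, and let $V\ne\emptyset$ be a union of some of them. By connectedness, either $V_\eps=X$ or $\mu(V)<\mu(V_\eps)$. In both cases, $\mu_n(V)\le\mu(V_\eps)$ for large $n$. There are finitely many such $V$, so for large $n$ we have $\mu_n(U)\le\mu(U_{2\eps})$ for all closed $U$.

Let $S^\circ(\tau)$ be the set of couplings of $\mu_\tau$ and $\nu_\tau$ whose support is contained in $\{\rho<r\}$. Let $S(\tau)$ be its closure in $\prob(Y_r)$, which we embed affinely and homeomorphically in $\rr^\nn$. Then $S$ is affine, with nonempty, compact, convex values. Suppose that $\tau_n\to\tau$ and $\pi\in S^\circ(\tau)$. Glue $\pi$ to $W_\infty$-optimal couplings of $\mu_{\tau_n}$ with $\mu_\tau$ and of $\nu_\tau$ with $\nu_{\tau_n}$. By \eqref{eq:cont}, the resulting couplings converge to $\pi$ and eventually lie in $S^\circ(\tau_n)$. So $S$ is lower semicontinuous.

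Let $f\in C(Y_r)$ be positive and nonzero, and let $\tau$ be extreme. Choose nonempty open sets $U,V\subseteq X$ with $\sup_{U\times V}\rho<r$ and $f>0$ on $U\times V$. Let $\alpha$ and $\beta$ be the normalised restrictions of $\mu_\tau$ to $U$ and of $\nu_\tau$ to $V$. For small $t>0$, the probability measures $(\mu_\tau-t\alpha)/(1-t)$ and $(\nu_\tau-t\beta)/(1-t)$ have a coupling $\pi'$ with support in $\{\rho<r\}$, by \eqref{eq:cont}. Then $t\,\alpha\otimes\beta+(1-t)\pi'$ belongs to $S(\tau)$ and is positive on $f$. Lazar's theorem gives a selection that is positive on $f$ at $\tau$, and hence near $\tau$.

By the Lindel\"of property, countably many selections suffice for all extreme $\tau$. Do this for a sequence of functions $f$ whose open supports form a base for $Y_r$. Let $(\pi_\tau)$ be a convex combination of all the resulting selections, with strictly positive weights. For each $f$ in the sequence, the continuous affine function $\tau\mapsto\pi_\tau(f)$ is strictly positive at the extreme points, and hence everywhere.
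\end{proof}

\begin{lemma}\label{lem:transport}
Let $\varphi\in\emb(A,B)$. Let $(\pi_\tau)$ be a continuous affine family of probability measures with support $Y_r$ and first marginals $\mu_\tau$. Then there is $\psi\in\emb(A,B)$ that induces the second marginals and satisfies $\uK(\psi)=\uK(\varphi)$ and $d_U(\varphi,\psi)\le r$.
\end{lemma}

\begin{proof}
Let $E=(Y_r)_{p,q}$, with base points $(x_0,x_0)$ and $(x_1,x_1)$. Put $j_0(f)(x,y)=f(x)$ and $j_1(f)(x,y)=f(y)$, and let $e$ be restriction to the diagonal. The family $(\pi_\tau)$ defines a faithful map $\gamma$, and $\|j_0(f)-j_1(f)\|\le r$ for $f\in\cD$. Apply Proposition~\ref{prop:coupling}, noting that $d_U$ is $\sim_{au}$-invariant because $\cD$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
By \cite[Theorem 7.2]{Ror}, $B$ has real rank zero if and only if the image of $K_0(B)$ is dense in $\aff T(B)$, that is, if and only if $\Th_B=0$.

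Let $r>W_\infty(\varphi,\psi)$. Lemmas~\ref{lem:select} and~\ref{lem:transport} give an embedding $\psi'$ with $d_U(\varphi,\psi')\le r$ that agrees with $\psi$ on $\uK$ and on traces. If $B$ has real rank zero, then $\Ka(B)=K_1(B)$, so $\Ka(\psi')=\Ka(\psi)$. If $K^1(X)$ is torsion, then so is $K_1(A)$, and Lemma~\ref{lem:flux}(2) gives a flux from $\psi'$ to $\psi$. It vanishes on the range of $\Th_A$, so it factors through $K_1(A)$ and is zero. In both cases $\psi'\sim_{au}\psi$, whence $d_U(\varphi,\psi)\le r$. Lemma~\ref{lem:easy} gives the reverse inequality.

If neither hypothesis holds, choose $h\notin\ker\Th_B$ and a homomorphism $K_1(A)\to\mathbb{Q}h$ that takes the value $h$. By Lemma~\ref{lem:flux}(1), it defines a flux from $\varphi$ to an embedding $\psi$ with the same total $K$-theory and traces. Then $\Ka(\psi)\ne\Ka(\varphi)$. Since $\cD$ has dense span in $A$, it follows that $d_U(\varphi,\psi)>0$.
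\end{proof}

\section{Bounding flux by distance}\label{sec:lower}

In this section and the next, $X$ is a metric polyhedron and $A=X_{p,q}$. The letters $C$ and $c$, with or without subscripts, denote positive constants that depend only on $(X,\rho,x_0,x_1)$. Those without subscripts may change from line to line.

Let $\cT_N$ be the $N$th edgewise subdivision of $X$ \cite{EG}. Up to scaling by $1/N$, its simplices have finitely many shapes, independently of $N$. So each is affinely $C$-bi-Lipschitz to a standard simplex scaled by $1/N$, and the number of simplices meeting a ball of radius $t/N$ is bounded in terms of $t$.

\subsection{Fluxes and forms}

Forms on $X$ are real and piecewise smooth. That is, they are compatible families of smooth forms on the closed simplices of some rectilinear subdivision. Integration over simplices identifies their cohomology with $H^*(X;\rr)$. We let $|\omega(y)|$ be the largest Euclidean norm of $\omega$ at $y$ over the simplices that contain $y$.

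A piecewise smooth unitary-valued function $u$ has a closed Chern form
\[
\ch(u)=\sum_{k\text{ odd}}\ch_k(u),\qquad\ch_k(u)=a_k\Tr\big((u^*du)^k\big).
\]
Here $a_1=1/2\pi i$, and $a_k$ is chosen so that the Bott generator on $\mathbb{S}^k$ has integral $1$. For $u\in U_m(A)$, we use the trace $\Tr_m\otimes\tr$ in this formula. If $(u_s)$ is a piecewise smooth homotopy, then $\ch(u_1)-\ch(u_0)$ is exact, and
\begin{equation}\label{eq:transgress}
\ch_1(u_1)-\ch_1(u_0)=df,\qquad\text{where } f(x)=\Det(u_s(x)).
\end{equation}

Fix piecewise smooth unitaries $w_1,\dots,w_b\in U_\infty(C(X))$, equal to $1$ at $x_0$ and $x_1$, whose classes form a basis of $K^1(X)$ modulo torsion. Their Chern forms give a basis of $H^{\mathrm{odd}}(X;\rr)$. For a unitary $w$ and a projection $e$, write
\[
w[e]=w\otimes e+1\otimes(1-e).
\]
If $e\in M_{pq}$, then $w_i[e]\in U_\infty(A)$. By \eqref{eq:k1}, the unitaries $v_i=w_i[e_{11}]$ give a basis of $K_1(A)$ modulo torsion.

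\begin{lemma}\label{lem:pairing}
Let $\xi$ be a flux from $\varphi$ to $\psi$ in $\emb(A,B)$. There is a unique linear map $\langle\xi,\cdot\rangle$ from closed odd forms to $\aff T(B)$ that vanishes on exact forms of degree at least three and satisfies
\[
\langle\xi,df\rangle(\tau)=\int_Xf\,d(\nu_\tau-\mu_\tau),\qquad\langle\xi,\ch(u)\rangle=\xi([u])
\]
for piecewise smooth functions $f$ and unitaries $u\in U_\infty(A)$. This map determines $\xi$.
\end{lemma}

\begin{proof}
There is exactly one linear map with the prescribed values on exact forms and on the $\ch(v_i)$. The difference $\langle\xi,\ch(u)\rangle-\xi([u])$ is additive under direct sums. It is homotopy invariant, because in the notation of \eqref{eq:transgress} both terms change by $\int f\,d(\nu_\tau-\mu_\tau)$. So it defines a homomorphism $K_1(A)\to\aff T(B)$ that vanishes on the $v_i$, and is therefore zero. For the last claim, the pairing determines $\widehat\psi-\widehat\varphi$, and every unitary is a piecewise smooth one times an exponential.
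\end{proof}

The definition of $\Wa$ in the introduction is now complete.

\subsection{Unitaries with prescribed Chern character}

In the next two lemmas, a \emph{cell} is a standard simplex or its product with $[0,1]$. Lipschitz constants refer to these standard shapes.

\begin{lemma}\label{lem:fill}
For every cell $\sigma$ of dimension $j\ge1$ and every $L$, there is $L'\in\nn$ with the following property. Let $\cN$ be a $\mathrm{II}_1$ factor, and let $u\colon\partial\sigma\to U(\cN)$ be smooth and $L$-Lipschitz on each facet. If $j$ is even, assume that $\int_{\partial\sigma}\ch_{j-1}(u)=0$. Then $u\oplus1$ has a smooth, $L'$-Lipschitz extension $\sigma\to U_{L'}(\cN)$.
\end{lemma}

\begin{proof}
By Bott periodicity, $\pi_{j-1}(U_\infty(\cN))\cong K_j(\cN)$. This group is zero for odd $j$. For even $j$, it is identified with $\rr$ by integrating $\ch_{j-1}$, as one checks on $\beta[e]$ for the Bott generator $\beta$. So every $u$ as in the statement is null-homotopic in $U_\infty(\cN)$.

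Suppose that for each $n$ there is a counterexample $(\cN_n,u_n)$ to the choice $L'=n$. Let $\cN=\prod_n\cN_n$. The $u_n$ are uniformly Lipschitz, so $u=(u_n)$ is a Lipschitz map $\partial\sigma\to U(\cN)$. We have $K_1(\cN)=0$. Also, $K_0(\cN)\to\prod_nK_0(\cN_n)$ is injective, since projections over $\cN$ with the same trace in every coordinate are equivalent. Hence $u\oplus1$ has a continuous extension $v\colon\sigma\to U_m(\cN)$ for some $m$.

There is also a Lipschitz extension $v'\colon\sigma\to M_m(\cN)$ of $u\oplus1$ that is smooth in each coordinate $n$. To construct it, note that near a boundary point $\sigma$ is affinely modelled on $[0,\infty)^a\times\rr^{j-a}$. There one takes $\sum_{\emptyset\ne I\subseteq\{1,\dots,a\}}(-1)^{|I|+1}(u\oplus1)\circ P_I$, where $P_I$ sets the coordinates in $I$ to zero. These local extensions are patched by a smooth partition of unity.

Since $v-v'$ vanishes on $\partial\sigma$, it is within $\frac12$ of a smooth function $g$ supported in the interior. Put $y=v'+g$. Then $y(y^*y)^{-1/2}$ is a Lipschitz unitary extension of $u\oplus1$ that is smooth in each coordinate. For large $n$, its $n$th coordinate contradicts the choice of $u_n$.
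\end{proof}

\begin{lemma}\label{lem:extend}
Let $P$ be the cell complex $\cT_N$ or $\cT_N\times[0,1]$, and let $Q$ be a subcomplex that contains all vertices. Let $u\colon Q\to U_\infty(\cR)$ be smooth and $L$-Lipschitz on each cell. Let $\alpha$ be a sum of real cellular cocycles of odd degrees on $P$, such that $\alpha(\sigma)=\int_\sigma\ch(u)$ for the odd-dimensional cells $\sigma$ of $Q$.

Then $u$ extends to $P$ so that this identity holds for all odd-dimensional cells. The extension is smooth and $L'$-Lipschitz on each cell, where $L'$ depends only on $L$ and $\dim X$. If $u=1$ on $Q$, then for each cell $\sigma$ there is a projection $e_\sigma\in M_\infty(\cR)$ with
\begin{equation}\label{eq:rank}
u-1=e_\sigma(u-1)e_\sigma\ \text{ on }\sigma,\qquad\Tr e_\sigma\le C\sum_{\sigma'\subseteq\sigma}|\alpha(\sigma')|.
\end{equation}
\end{lemma}

\begin{proof}
For the cells of $Q$, choose any projections $e_\sigma$ that support $u-1$, taking zero if $u=1$. We extend over the other cells by induction on dimension. Let $\sigma$ have dimension $j$, and let $e$ be the join of the projections attached to its facets. If $j$ is even, then $\int_{\partial\sigma}\ch_{j-1}(u)=\alpha(\partial\sigma)=0$. If $e=0$, extend by $1$. Otherwise, apply Lemma~\ref{lem:fill} to the factor $eM_\infty(\cR)e$. This extends $u$ over $\sigma$ with controlled Lipschitz constant, and with $u-1$ supported under a projection $e'\ge e$ whose trace is a controlled multiple of $\Tr e$.

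If $j$ is odd, put $t=\alpha(\sigma)-\int_\sigma\ch_j(u)$. Then $|t|$ is at most $|\alpha(\sigma)|$ plus a controlled multiple of $\Tr e'$. Fix a smooth matrix-valued unitary $\beta$ on the standard cell, equal to $1$ on the boundary, with $\int\ch_j(\beta)=1$. In a corner orthogonal to $e'$, add the direct summand $\beta^{\pm1}[e'']$, where $\Tr e''=|t|$ and the sign is that of $t$. This corrects the integral and preserves the boundary values. It adds a bounded multiple of $|t|$ to the trace of the support.

The Lipschitz constant of a direct sum is the maximum of those of its summands, and there are at most $\dim X+1$ inductive steps. This gives the stated bounds.
\end{proof}

\subsection{The first inequality}

Suppose now that $\varphi,\psi\in\emb(A,B)$ satisfy
\begin{equation}\label{eq:close}
\|\varphi(f)-\psi(f)\|\le r\qquad(f\in\cD).
\end{equation}
Restrict them to the central copy of $C(X)$ and tensor with the identity. We obtain maps $\tilde\varphi,\tilde\psi\colon C(X,M_m(\cR))\to B\otimes M_m(\cR)$.

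\begin{lemma}\label{lem:cb}
There is $c_0>0$ such that, if $r\le c_0$, then $\|\tilde\varphi(u)-\tilde\psi(u)\|\le\frac12$ for every $m$ and every $(c_0/r)$-Lipschitz map $u\colon X\to U_m(\cR)$.
\end{lemma}

\begin{proof}
Normalise the barycentric coordinates of $\cT_n$ to obtain functions $g_v\ge0$, indexed by the vertices, with $\sum_vg_v^2=1$. For any signs $\eps_v$, the function $g_\eps=\sum_v\eps_vg_v$ is bounded by $C$ and is $Cn$-Lipschitz. Let $T=\sum_v\tilde\psi(g_v)\tilde\varphi(g_v)$. Then $T-1$ is the average over all signs of $(\tilde\psi(g_\eps)-\tilde\varphi(g_\eps))\tilde\varphi(g_\eps)$, so $\|T-1\|\le Crn$. If $u$ is $L$-Lipschitz, then
\[
\tilde\psi(u)T-T\tilde\varphi(u)=\sum_v\tilde\psi\big((u-u(v))g_v\big)\tilde\varphi(g_v)-\sum_v\tilde\psi(g_v)\tilde\varphi\big(g_v(u-u(v))\big).
\]
Each sum has norm at most $CL/n$, by the Cauchy--Schwarz inequality. Hence $\|\tilde\psi(u)-\tilde\varphi(u)\|\le C(rn+L/n)$. Take $n=\lceil1/(8Cr)\rceil$.
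\end{proof}

\begin{theorem}\label{thm:lower}
If $\uK(\varphi)=\uK(\psi)$, then $\min\{\Wa(\varphi,\psi),1\}\le C\,d_U(\varphi,\psi)$.
\end{theorem}

\begin{proof}
It suffices to show that \eqref{eq:close}, with $0<r\le c$, implies $\Wa(\varphi,\psi)\le Cr$.

\emph{Step 1: the flux.} For a projection $e\in M_{pq}$, the entries of $w_i[e]-1$ are $C$-Lipschitz and vanish at $x_0$. So their real and imaginary parts lie in $C\cD$. For small $r$, we may therefore define
\[
h_i(e)(\tau)=\frac1{2\pi i}\,\tau\big(\log(\psi(w_i[e])\varphi(w_i[e])^*)\big).
\]
This is additive on orthogonal projections, since $\tau\circ\log$ is conjugation invariant and is additive on unitaries close to $1$. It is constant along paths $(e_s)$ of projections, since $\Det(w_i[e_s])=0$. Hence $h_i(1)=pq\,h_i(e_{11})$. Lemma~\ref{lem:flux}(2) gives a flux $\xi$ from $\varphi$ to $\psi$ with $\xi([v_i])=h_i(e_{11})$. As $\ch(w_i)=pq\ch(v_i)$, we get
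\begin{equation}\label{eq:basis}
\langle\xi,\ch(w_i)\rangle=h_i(1).
\end{equation}

\emph{Step 2: a determinant.} Fix $\tau\in T(B)$ and drop it from the notation. For a piecewise smooth, $(c_0/r)$-Lipschitz map $u\colon X\to U_\infty(\cR)$, Lemma~\ref{lem:cb} allows us to set
\[
\Delta(u)=\frac1{2\pi i}(\tau\otimes\Tr)\log\big(\tilde\psi(u)\tilde\varphi(u)^*\big).
\]
Along a homotopy $(u_s)$ of such maps, with $f$ as in \eqref{eq:transgress},
\[
\Delta(u_1)-\Delta(u_0)=\Det(\tilde\psi(u_s))-\Det(\tilde\varphi(u_s))=\int_Xf\,d(\nu-\mu).
\]
So $\Delta(u)-\langle\xi,\ch(u)\rangle$ is invariant under these homotopies.

In a finite von Neumann algebra, let $\rank a$ denote the trace of the support of $|a|$. It is subadditive, and $\tilde\psi(u)\tilde\varphi(u)^*-1=\big((\tilde\psi(u)-1)-(\tilde\varphi(u)-1)\big)\tilde\varphi(u)^*$. Therefore
\begin{equation}\label{eq:delta}
|\Delta(u)|\le\rank\big(\tilde\psi(u)\tilde\varphi(u)^*-1\big)\le\int_X\rank(u(x)-1)\,d(\mu+\nu)(x).
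\end{equation}

\emph{Step 3: two representatives of a form.} Let $\omega$ be a closed form of odd degree $k$, and write $[\omega]=\sum_it_i[\ch(w_i)]$. Let $u_0=\bigoplus_iw_i^{\pm1}[e_i]$, where $e_i\in M_\infty(\cR)$ has trace $|t_i|$ and the sign is that of $t_i$. Then $u_0$ is $C$-Lipschitz and $[\ch(u_0)]=[\omega]$. By \eqref{eq:basis}, $\Delta(u_0)=\langle\xi,\ch(u_0)\rangle$.

Apply Lemma~\ref{lem:extend} to the cocycle $\sigma\mapsto\int_\sigma\omega$ on $\cT_N$, starting from the value $1$ at the vertices. Call the result $u_1$. The cocycles obtained by integrating $\ch(u_0)$ and $\ch(u_1)$ are cohomologous, so they are the two ends of a cocycle on $\cT_N\times[0,1]$. A second application of Lemma~\ref{lem:extend} gives a homotopy from $u_0$ to $u_1$ through maps that are $C_0N$-Lipschitz for $\rho$. The constant $C_0$ does not depend on $\omega$ or $N$. Take $N=\lfloor c_0/(C_0r)\rfloor$, so that $1/N\le Cr$ for small $r$. By Step 2,
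\[
\Delta(u_1)=\langle\xi,\ch(u_1)\rangle.
\]

\emph{Step 4: the estimate.} The closed form $\ch(u_1)-\omega$ has integral zero over every simplex of $\cT_N$. It is therefore exact, and its part of degree one is $df$ for a function $f$ that vanishes at the vertices. For $x$ in a simplex $\sigma$, \eqref{eq:rank} gives
\[
\rank(u_1(x)-1)\le\Tr e_\sigma\le CN^{-k}|\omega|_{C/N}(x).
\]
On $\sigma$ we have $|\ch_1(u_1)|\le CN\Tr e_\sigma$. Integrating $df$ from a vertex of $\sigma$ to $x$ shows that also $|f(x)|\le CN^{-k}|\omega|_{C/N}(x)$. By \eqref{eq:delta},
\[
|\langle\xi,\omega\rangle|=\Big|\Delta(u_1)-\int_Xf\,d(\nu-\mu)\Big|\le CN^{-k}\int_X|\omega|_{C/N}\,d(\mu+\nu).
\]
Finally, $W_\infty(\varphi,\psi)\le r$ by Lemma~\ref{lem:easy}, so $\int|\omega|_s\,d\nu\le\int|\omega|_{s+r}\,d\mu$ for every $s>0$. The flux $\xi$ was chosen independently of $\tau$ and $\omega$, so \eqref{eq:cap} holds with $Cr$ in place of $r$.
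\end{proof}

\section{Realising flux at small distance}\label{sec:upper}

To prove the second inequality of Theorem~\ref{thm:b}, we must produce flux of order $N^{-k}$ in degree $k$ while moving Lipschitz elements by only $C/N$. We first produce some nonzero flux, with no estimate. The correct rate then comes from passing to finite covers.

\subsection{A path with nonzero flux}

\begin{lemma}\label{lem:seed}
Let $M$ be a compact, connected metric space, let $m\in\prob(M)$ be faithful, and let $n\colon K^1(M)\to\rr$ be a homomorphism. Let $F\subseteq C(M)$ be finite and let $\eps>0$. Then there are a simple, separable, unital, nuclear $\cs$-algebra $D_0$, a trace $\tau_0\in T(D_0)$, a path $(a_t)_{t\in[0,1]}$ of unital $^*$-homomorphisms $C(M)\to D_0$ and a continuous function $\delta$ with $\int_0^1\delta\ne0$, such that for all $t$:
\begin{enumerate}[(1)]
\item $\tau_0\circ a_t=m$, and $\|a_t(f)-a_0(f)\|<\eps$ for $f\in F$;
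\item $\Det\big((a_s(u))_{s\in[0,t]}\big)(\tau_0)=\delta(t)\,n(u)$ for $u\in U_\infty(C(M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Furstenberg \cite{Fur} constructed a minimal skew product $(x,y)\mapsto(x+\theta,y+f(x))$ on $\mathbb{T}^2$ that is not uniquely ergodic. Its crossed product $D_0$ is simple, separable, unital and nuclear, and it is $\js$-stable by \cite{TW}. Rotations in $y$ commute with the skew product, so they induce a continuous action $\alpha$ of $\rr$ on $D_0$. Lebesgue measure is the only invariant measure that is also invariant under these rotations. So there are $\tau_0\in T(D_0)$ and a self-adjoint $h\in D_0$ for which
\[
\delta(t)=\tau_0(\alpha_t(h))-\tau_0(h)
\]
is not constant. After replacing $\tau_0$ by a suitable $\tau_0\circ\alpha_{t_1}$, we may assume that $\delta$ vanishes identically on no interval $[0,t_0]$. Then $\int_0^{t_0}\delta\neq0$ for some arbitrarily small $t_0>0$.

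Apply Lemma~\ref{lem:flux}(1) with codomain $D_0$. Start from a point evaluation $C(M)\to\mathbb{C}1$, and take $\gamma(f)=(\int f\,dm)1$. Choose an eligible $\xi$ with values in the constants, and add $n(\cdot)\widehat h$ to it. We obtain an embedding $a\colon C(M)\to D_0$ that induces $m$ at every trace and satisfies
\[
[a(u)]=\Th_{D_0}\big(n(u)\widehat h+\text{constant}\big).
\]
Put $a_t=\alpha_t\circ a$. The flux of the path $(\alpha_s)_{s\in[0,t]}$ sends this class to $n(u)(\widehat{\alpha_t(h)}-\widehat h)$, which is (2). Restrict to a sufficiently short interval $[0,t_0]$ as above and rescale the parameter.
\end{proof}

\subsection{Transplanting to cycles}

The next lemma is Gaifullin's theorem \cite{Gai}. We repeat his construction because we need to keep track of multiplicities.

Let $\Pi$ be the $k$-dimensional permutohedron. It is a simple polytope whose facets $F_I$ are indexed by the nonempty proper subsets $I$ of $\{0,\dots,k\}$. A family of facets has a common point exactly when its indices form a chain. The Tomei manifold is
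\[
M=((\zz/2)^k\times\Pi)/\!\sim,\qquad(\eps,x)\sim(\eps+e_{|I|},x)\ \text{ for }x\in F_I.
\]
It is connected, and it is oriented by giving the tile $\{\eps\}\times\Pi$ the sign $(-1)^{|\eps|}$. Let $m$ be normalised Lebesgue measure on $M$. Fix a map of pairs $\varpi\colon(\Pi,\partial\Pi)\to(\Delta^k,\partial\Delta^k)$ of degree one that sends each $F_I$ into the face $\Delta_I$ spanned by $I$ (see \cite{Gai}).

We regard each top simplex in the barycentric subdivision of a $k$-simplex $\sigma\in\cT_N$ as an affine map $\sigma'\colon\Delta^k\to\sigma$, sending vertex $i$ to the barycentre of an $i$-dimensional face. Let $m_\sigma\in\prob(\sigma)$ be the average, over these $(k+1)!$ maps, of the image under $\sigma'\circ\varpi$ of normalised Lebesgue measure on $\Pi$. For a $k$-chain $z$, put
\[
m_z=\sum_\sigma|z(\sigma)|\,m_\sigma.
\]

\begin{lemma}[\cite{Gai}]\label{lem:gai}
Let $z$ be a nonzero integral $k$-cycle of $\cT_N$. There are a finite cover $\widehat M\to M$, a continuous map $g\colon\widehat M\to X$ and $Q\in\nn$ such that $g$ maps each tile into a simplex of $\cT_N$ and
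\[
g_*[\widehat M]=Q[z],\qquad g_*\widehat m=2^{-k}(k+1)!\,Q\,m_z.
\]
Here $\widehat m$ is the lift of $m$, giving each tile mass $2^{-k}$.
\end{lemma}

\begin{proof}
Write the barycentric subdivision of $z$ as $\sum_{a\in\mathcal A}s(a)\sigma_a$, where $s(a)=\pm1$ and each piece of $\sigma$ is listed $|z(\sigma)|$ times. Since $\partial z=0$, the signs $s(a)$ sum to zero over the set of $a$ for which $\sigma_a|_{\Delta_I}$ is a given map. This is immediate for $|I|=k$ and follows for smaller $I$. So there is a nonempty set $\mathcal P_I$ of involutions $\Lambda$ of $\mathcal A$ that reverse $s$ and satisfy $\sigma_{\Lambda a}|_{\Delta_I}=\sigma_a|_{\Delta_I}$ for all $a$; we let $\mathcal P_I$ contain all of them.

Let $V$ be the set of $(a,(\Lambda_J),\eps)\in\mathcal A\times\prod_J\mathcal P_J\times(\zz/2)^k$ with $s(a)=(-1)^{|\eps|}$. Define involutions of $V$ by
\[
t_I(a,(\Lambda_J),\eps)=(\Lambda_Ia,(\Lambda_J'),\eps+e_{|I|}),
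\]
where $\Lambda_J'=\Lambda_I\Lambda_J\Lambda_I$ if $J\subseteq I$, and $\Lambda'_J=\Lambda_J$ otherwise. If $J\subseteq I$, then $t_I$ and $t_J$ commute, because $(\Lambda_I\Lambda_J\Lambda_I)\Lambda_I=\Lambda_I\Lambda_J$. So the $t_I$ belonging to a chain of length $j$ generate a free action of $(\zz/2)^j$. It follows that
\[
\widehat M=(V\times\Pi)/\!\sim,\qquad(v,x)\sim(t_Iv,x)\ \text{ for }x\in F_I,
\]
covers $M$. The map $g$ given on the tile of $(a,(\Lambda_J),\eps)$ by $\sigma_a\circ\varpi$ is well defined. Each $a$ occurs in exactly $Q=2^{k-1}\prod_J|\mathcal P_J|$ tiles, all of sign $s(a)$. Both formulas follow.
\end{proof}

\begin{proposition}\label{prop:cycle}
For each odd $k\le\dim X$, there is $\kappa_k\ne0$ with the following property. Let $z$ be a nonzero integral $k$-cycle of any $\cT_N$. Then there are a separable, unital, nuclear $\cs$-algebra $D$, a faithful positive tracial functional $\tau_D$ on $D$ and a path $(b_t)_{t\in[0,1]}$ of unital $^*$-homomorphisms $C(X)\to D$ such that:
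\begin{enumerate}[(1)]
\item $\tau_D\circ b_t=m_z$ for all $t$;
\item $\|b_t(f)-b_0(f)\|\le C/N$ for all $t$, all $n$ and all $1$-Lipschitz $f\colon X\to M_n$;
\item $\int_0^1\Det\big((b_s(u))_{s\in[0,t]}\big)(\tau_D)\,dt=\kappa_k\int_z\ch_k(u)$ for piecewise smooth $u\in U_\infty(C(X))$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with choices that depend only on $k$. Let $U_1,\dots,U_l$ be the open stars of the vertices in the barycentric subdivision of $M$. They are contractible, and their pairwise intersections are connected or empty. Choose $g_i\ge0$ compactly supported in $U_i$ with $\sum_ig_i^2=1$. Apply Lemma~\ref{lem:seed} with $n(u)=\langle[\ch(u)],[M]\rangle$, $F=\{g_ig_j\}$ and $\eps=1/(2l^2)$.

Now take $\widehat M$, $g$ and $Q$ from Lemma~\ref{lem:gai}, and let $d$ be the degree of the cover. Let $s_{i1},\dots,s_{id}\colon U_i\to\widehat M$ be its local sections, and let $\widehat M_x$ be the fibre over $x$. Define an isometry $V_x\colon\ell^2(\widehat M_x)\to\mathbb{C}^{ld}$ by
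\[
V_x\delta_y=\sum_{(i,a):\,s_{ia}(x)=y}g_i(x)e_{ia}.
\]
Then $\Phi(f)(x)=V_x\,f|_{\widehat M_x}V_x^*$ defines a $^*$-homomorphism $\Phi\colon C(\widehat M)\to M_{ld}(C(M))$. The $(i,j)$ block of the projection $P=\Phi(1)$ is $g_ig_j$ times a constant permutation matrix. Hence the projections $P_t=a_t(P)$ satisfy $\|P_t-P_0\|\le\frac12$, \emph{whatever the cover}. The unitaries
\[
R_t=\big(P_0P_t+(1-P_0)(1-P_t)\big)\big(1-(P_0-P_t)^2\big)^{-1/2}
\]
satisfy $R_0=1$ and $R_tP_tR_t^*=P_0$. Put
\[
D=P_0M_{ld}(D_0)P_0,\qquad b_t(f)=R_t\,a_t(\Phi(f\circ g))R_t^*,\qquad\tau_D=\frac{2^k}{(k+1)!\,Q}\,\tau_0\otimes\Tr_{ld}.
\]
The functional $\tau_D$ is faithful because $D$ is simple. Since $\Tr_{ld}\Phi(f)(x)=\sum_{y\in\widehat M_x}f(y)$, property (1) follows from Lemma~\ref{lem:gai}.

For (2), let $f$ be matrix valued and $1$-Lipschitz. Each sheet $s_{ia}(U_i)$ is covered by tiles with a common point, so $f\circ g$ varies by at most $C/N$ on it. Let $\bar f$ be a constant block diagonal matrix whose $(i,a)$ entry is a value of $f\circ g$ on this sheet. Write $\approx$ for equality up to $C/N$ in norm. For distinct $y$, the vectors $V_x\delta_y$ have disjoint supports. Hence $V_x\,(f\circ g)\approx\bar fV_x$, and likewise for $f^*$. So $\Phi(f\circ g)\approx\bar fP\approx P\bar f$. As $a_t$ is contractive and fixes constant matrices,
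\[
a_t(\Phi(f\circ g))\approx\bar fP_t\approx P_t\bar f.
\]
Expanding the inverse square root as a power series now gives $R_t\bar f\approx\bar fR_t$. Thus $b_t(f)\approx\bar fP_0$ for every $t$, which proves (2).

For (3), conjugation by $(R_s)$ does not change determinants. So we may apply Lemma~\ref{lem:seed}(2) to the unitary $u'=\Phi(u\circ g)+1-P$. This unitary represents the transfer of $[u\circ g]$ to $M$. On a finite cover of $M$ that trivialises $\widehat M$, the transfer becomes the sum of the pullbacks along the $d$ sections. It follows that
\[
n(u')=\langle[\ch(u\circ g)],[\widehat M]\rangle=Q\int_z\ch_k(u).
\]
This gives (3) with $\kappa_k=\frac{2^k}{(k+1)!}\int_0^1\delta$.
\end{proof}

We now insert these paths into $B$ with prescribed tracial weights. We use a mapping cylinder, so that no projections in $B$ are required.

\begin{proposition}\label{prop:cylinder}
Let $\varphi\in\emb(A,B)$ induce the measures $\mu_\tau$. Let $z_1,\dots,z_n$ be nonzero integral cycles of $\cT_N$ of odd dimensions $k_i$. Let $\lambda_i\in\aff T(B)$ be strictly positive, and suppose that $\mu_\tau'=\mu_\tau-\sum_i\lambda_i(\tau)m_{z_i}$ is a faithful positive measure for every $\tau$. Then there is $\psi\in\emb(A,B)$, agreeing with $\varphi$ on $\uK$ and on traces, with $d_U(\varphi,\psi)\le C/N$ and with a flux $\xi$ from $\varphi$ to $\psi$ given by
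\[
\langle\xi,\omega\rangle=\sum_i\lambda_i\kappa_{k_i}\int_{z_i}\omega.
\]
\end{proposition}

\begin{proof}
Take $(D_i,\tau_i,b^i_t)$ for $z_i$ from Proposition~\ref{prop:cycle}, and regard $b_t^i$ as a map $A\to M_{pq}\otimes D_i$. Let
\[
E=\Big\{(f,(G_i))\in A\oplus\bigoplus_iC([0,1],M_{pq}\otimes D_i)\ \Big|\ G_i(0)=b^i_0(f)\text{ for all }i\Big\}.
\]
Put $e(f,(G_i))=f$ and $j_t(f)=(f,(s\mapsto b^i_{st}(f)))$. The algebra $E$ is nuclear, and $j_0$ is a homotopy equivalence, so $E$ is admissible. For $\tau\in T(B)$, the formula
\[
(f,(G_i))\mapsto\int_X\tr f\,d\mu'_\tau+\sum_i\lambda_i(\tau)\int_0^1(\tr\otimes\tau_i)(G_i(s))\,ds
\]
defines a faithful tracial state on $E$ that is continuous and affine in $\tau$. By Proposition~\ref{prop:cycle}(1), it pulls back to $\mu_\tau$ under both $j_0$ and $j_1$. Apply Proposition~\ref{prop:coupling}. The distance estimate is Proposition~\ref{prop:cycle}(2). The formula for the flux follows from Proposition~\ref{prop:cycle}(3) and the uniqueness in Lemma~\ref{lem:pairing}.
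\end{proof}

\subsection{The second inequality}

We also need the flux created by Lemma~\ref{lem:transport}. Fix a piecewise linear retraction of a Euclidean neighbourhood of $X$ onto $X$. For $r\le c$ and $(x,y)\in Y_r$, let $\ell_{xy}$ be the image under this retraction of the segment from $x$ to $y$. This path has length at most $Cr$, it is constant if $x=y$, and its reverse is $\ell_{yx}$. The maps $j_0$ and $j_1$ in the proof of Lemma~\ref{lem:transport} are joined by $j_t(f)(x,y)=f(\ell_{xy}(t))$. By Proposition~\ref{prop:coupling} and Lemma~\ref{lem:pairing}, transport along $(\pi_\tau)$ therefore has a flux $\eta_\pi$ with
\begin{equation}\label{eq:classical}
\langle\eta_\pi,\omega\rangle(\tau)=\int_{Y_r}\Big(\int_{\ell_{xy}}\omega\Big)\,d\pi_\tau(x,y)
\end{equation}
for closed $1$-forms $\omega$, and with $\langle\eta_\pi,\omega\rangle=0$ in higher degrees. Exchanging the two coordinates of $\pi_\tau$ changes the sign of $\eta_\pi$.

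\begin{theorem}\label{thm:upper}
If $\uK(\varphi)=\uK(\psi)$, then $d_U(\varphi,\psi)\le C\min\{\Wa(\varphi,\psi),1\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:easy}, it suffices to consider $r$ with $W_\infty(\varphi,\psi)<r\le c$ and a flux $\xi$ that satisfies \eqref{eq:cap}, and to show that $d_U(\varphi,\psi)\le Cr$.

\emph{Step 1: removing the classical flux.} Take couplings $\pi_\tau$ of $\mu_\tau$ and $\nu_\tau$ with support $Y_r$ from Lemma~\ref{lem:select}, and put $\xi'=\xi-\eta_\pi$. The pairing with $\xi'$ vanishes on exact forms, so it defines a continuous affine map $\tau\mapsto\xi'_\tau\in H_{\mathrm{odd}}(X;\rr)$. By \eqref{eq:classical}, $\xi'$ satisfies \eqref{eq:cap} with $C_1r$ in place of $r$.

Let $\eps\le1/C_1$ be a positive constant, to be fixed in Step 2. For small $r$, we can choose $N\in\nn$ with $\eps/2\le rN\le\eps$.

\emph{Step 2: duality.} Choose a partition of unity $(\chi_\sigma)$ on $X$, indexed by the odd-dimensional simplices of $\cT_N$, with the following properties. Each $\chi_\sigma$ is supported within $C/N$ of $\sigma$, and $\chi_\sigma\ge c$ on the $(1/N)$-neighbourhood of the closed star of $\sigma$. It is obtained by normalising cutoff functions, whose supports have bounded overlap. Put $y_\sigma(\tau)=\int\chi_\sigma\,d\mu_\tau>0$.

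Let $\alpha$ be a real $k$-cocycle on $\cT_N$, with $k$ odd. Its Whitney form \cite{Whi} is a closed form $\omega=\sum_\sigma\alpha(\sigma)\omega_\sigma$ that represents $[\alpha]$. Here $\omega_\sigma$ is supported in the closed star of $\sigma$, and $|\omega_\sigma|\le CN^k$. Since $C_1r\le1/N$, we have $|\omega|_{C_1r}\le CN^k\sum_\sigma|\alpha(\sigma)|\chi_\sigma$. Hence
\[
|\langle\xi'_\tau,[\alpha]\rangle|\le C_2\eps\sum_\sigma|\alpha(\sigma)|\,y_\sigma(\tau),
\]
with $C_2$ independent of $\eps$. By the Hahn--Banach theorem, this functional extends from cocycles to cochains with the same bound. The extension vanishes on coboundaries. So, in each odd degree, $\xi'_\tau$ is represented by a real cycle $z$ with $|z(\sigma)|\le C_2\eps\,y_\sigma(\tau)$ for all $\sigma$. We fix $\eps$ so that $C_2\eps\le\frac14\min_k|\kappa_k|$.

\emph{Step 3: affine coefficients.} The real $k$-cycles in a closed orthant of the chain space form a rational polyhedral cone. Choose nonzero integral generators for all these cones, for all odd $k$. We get a finite list $z_1,\dots,z_n$, which we may take to be closed under $z\mapsto-z$. Every real cycle $z$ is then a sum $\sum_i\lambda_iz_i$ with $\lambda_i\ge0$ and $|z(\sigma)|=\sum_i\lambda_i|z_i(\sigma)|$. By Step 2, the set
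\[
S(\tau)=\Big\{\lambda\in[0,\infty)^n\ \Big|\ \sum_i\lambda_i\kappa_{k_i}[z_i]=\xi'_\tau,\ \ \sum_i\lambda_i|z_i(\sigma)|\le\tfrac14y_\sigma(\tau)\text{ for all }\sigma\Big\}
\]
is nonempty for every $\tau$. It is closed and convex, and $S$ is affine. By Hoffman's theorem \cite{Hof}, the distance to the solution set of a consistent system of linear inequalities is at most a constant times the violation, with the constant depending only on the coefficient matrix. So $S$ is lower semicontinuous.

Let $(\lambda_i)$ be a continuous affine selection. Add one small positive constant to all of the $\lambda_i$. By the symmetry of the list, this does not affect the equation in the definition of $S$. We obtain strictly positive $\lambda_i\in\aff T(B)$ with
\begin{equation}\label{eq:lambda}
\sum_i\lambda_i(\tau)\kappa_{k_i}[z_i]=\xi'_\tau,\qquad\sum_i\lambda_i(\tau)m_{z_i}\le\tfrac12\sum_\sigma y_\sigma(\tau)m_\sigma.
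\end{equation}

\emph{Step 4: four moves.} Let $\bar\mu_\tau=\frac12\mu_\tau+\frac12\sum_\sigma y_\sigma(\tau)m_\sigma$. The coupling $\sum_\sigma(\chi_\sigma\mu_\tau)\otimes m_\sigma$ shows that $W_\infty(\mu_\tau,\bar\mu_\tau)<R$, where $R=C/N\le Cr$. Lemma~\ref{lem:select} provides couplings $\bar\pi_\tau$ of $\mu_\tau$ and $\bar\mu_\tau$ with support $Y_R$. Starting from $\varphi$, make the following moves, each of which preserves $\uK$.
\begin{enumerate}[(1)]
\item Transport along $\bar\pi$. The measures become $\bar\mu_\tau$, and the flux is $\eta_{\bar\pi}$.
\item Apply Proposition~\ref{prop:cylinder}, as \eqref{eq:lambda} allows. The measures are unchanged, and the flux is $\xi'$.
\item Transport along $\bar\pi$ with its coordinates exchanged. The measures return to $\mu_\tau$, and the flux is $-\eta_{\bar\pi}$.
\item Transport along $\pi$. The measures become $\nu_\tau$, and the flux is $\eta_\pi$.
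\end{enumerate}
We reach an embedding $\psi'$ with $d_U(\varphi,\psi')\le2R+C/N+r\le Cr$. The total flux from $\varphi$ to $\psi'$ is $\xi'+\eta_\pi=\xi$. By Lemma~\ref{lem:flux}(1), $\psi'\sim_{au}\psi$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together prove Theorem~\ref{thm:b}.

\section{The geometry of embedding spaces}\label{sec:geometry}

\subsection{Embeddings with a fixed trace}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
By Lemma~\ref{lem:flux}(1), there is an embedding $\varphi_0$ of the stated kind. A flux between two such embeddings is a homomorphism $K^1(X)\to\aff T(\js)=\rr$. The Chern character identifies these homomorphisms with $H_{\mathrm{odd}}(X;\rr)$. Let $\Gamma$ be the lattice of those that are integer valued.

By Lemma~\ref{lem:flux}, every $\xi\in H_{\mathrm{odd}}(X;\rr)$ is a flux from $\varphi_0$ to some $\varphi_\xi$, and every class under consideration arises in this way. Since $\ker\Th_\js=\zz$, the fluxes from $\varphi_\eta$ to $\varphi_\xi$ are the elements of $\xi-\eta+\Gamma$. In particular, $\varphi_\xi\sim_{au}\varphi_\eta$ if and only if $\xi-\eta\in\Gamma$.

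Suppose that $\xi$ satisfies \eqref{eq:cap}. Testing on fixed forms that give a basis of $H^k(X;\rr)$ shows that $\|\xi_k\|\le Cr^k$. Conversely, by Poincar\'e duality, $\langle\xi_k,\omega\rangle=\int_X\omega\wedge\beta$ for a harmonic form $\beta$, twisted by the orientation bundle, with $\sup|\beta|\le C\|\xi_k\|$. Hence
\[
|\langle\xi_k,\omega\rangle|\le C\|\xi_k\|\int_X|\omega|\,d\mathrm{vol},
\]
and \eqref{eq:cap} holds as soon as $r^k\ge C\|\xi_k\|$ for all odd $k$. So $\Wa$ is Lipschitz equivalent to the displayed metric. That metric is bounded, so by Theorem~\ref{thm:b} the same is true of $d_U$. Finally, a small ball of radius $r$ has Haar measure comparable to $\prod_kr^{k\dim H_k(X;\rr)}$, which gives the Hausdorff dimension.
\end{proof}

For an odd sphere $\mathbb{S}^k$, the condition on $\uK$ is automatic. So the classes of embeddings $C(\mathbb{S}^k)\to\js$ that induce Haar measure form a circle, on which $d_U$ is equivalent to the $k$th root of arc length.

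\subsection{Simple domains}

We recall the terminology of \cite[Definitions 2.1, 3.2 and 6.5]{J25}. Let $A$ be separable and unital with $T(A)=\prob(X)$. Then $(A,W_\fp)$ is a \emph{tracial $\fp$-Wasserstein space observing} $(X,\rho)$ if the elements $a$ for which $\widehat a$ is $W_\fp$-Lipschitz are dense in $A$. The other axioms concern only the metric $W_\fp$ and always hold \cite[Section 3]{J25}. A \emph{core} is a bounded, $\sigma$-compact set $\cL\subseteq A_{sa}$ such that
\[
\overline{\cL+\rr1+A_0}=\{a\in A_{sa}\mid\widehat a\text{ is $1$-Lipschitz for }W_\fp\},
\]
where $A_0=\{a\in A_{sa}\mid\widehat a=0\}$. The associated unitary distance is
\[
d_U(\varphi,\psi)|_\cL=\sup_{F\subseteq\cL\text{ finite}}\ \inf_{u\in U(B)}\ \max_{a\in F}\|\varphi(a)-u\psi(a)u^*\|.
\]

\begin{proof}[Proof of Theorem~\ref{thm:d}]
By \cite[Theorem 4.5]{JS}, every metrisable Choquet simplex is the trace space of a simple, unital, infinite-dimensional, projectionless inductive limit of dimension drop algebras with the ordered $K$-theory of $\mathbb{C}$. Such an algebra is classifiable.

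Now let $A$ be any classifiable algebra with $T(A)=\prob(X)$. The map $A_{sa}\to C(X,\rr)$, $a\mapsto\widehat a|_X$, is surjective \cite[Proposition 2.1]{CGSTW}, and hence open. So taking preimages under it commutes with taking closures. Since $W_\fp\ge W_1$ and $W_\fp$ extends $\rho$, the $W_\fp$-Lipschitz constant of $\widehat a$ equals the $\rho$-Lipschitz constant of $\widehat a|_X$. Lipschitz functions are dense in $C(X,\rr)$, so $(A,W_\fp)$ is a tracial $\fp$-Wasserstein space.

If $X$ is a point, take $\cL=\{0\}$. Otherwise, embed $X$ isometrically in a Banach space, and let $Z$ be its closed convex hull, which is compact. Fix a faithful $m\in\prob(Z)$. For $\mu\in\prob(X)$, define a measure on $Z^\nn$ by
\[
\mu^\sharp=\int_X\bigotimes_{n\in\nn}\big((1-2^{-n})\delta_x+2^{-n}m\big)\,d\mu(x).
\]
It is faithful, and it is continuous and affine in $\mu$. Lemma~\ref{lem:flux}(1), applied to a point evaluation, gives an embedding $\iota\colon C(Z^\nn)\to A$ that induces $\mu\mapsto\mu^\sharp$. Let $\iota_n\colon C(Z)\to A$ be its restriction to the $n$th coordinate, and put
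\[
\cL=\bigcup_{n\in\nn}\{\iota_n(f)\mid f\colon Z\to\rr\text{ is $1$-Lipschitz},\ \|f\|\le\diam X\}.
\]
On $X$, the function $\widehat{\iota_n(f)}$ equals $(1-2^{-n})f$ plus a constant. Every $1$-Lipschitz function on $X$ has a $1$-Lipschitz extension to $Z$. So the image of $\cL+\rr1$ is a dense subset of the $1$-Lipschitz functions on $X$, and $\cL$ is a core.

Let $\varphi,\psi\colon A\to B$ be unital, and let them induce $\mu_\tau,\nu_\tau\in\prob(X)$. A finite subset of $\cL$ lies, for some $n$, in the image under $\iota$ of a canonical nucleus of $C(Z^n)$, where $Z^n$ has the maximum metric. The marginals of $\mu_\tau^\sharp$ and $\nu_\tau^\sharp$ on $Z^n$ are at $W_\infty$-distance at most $W_\infty(\mu_\tau,\nu_\tau)$. To see this, draw $(x,y)$ from an optimal coupling. Then, independently for each $i\le n$, use $(x,y)$ in coordinate $i$ with probability $1-2^{-i}$, and otherwise use $(z,z)$ with $z$ drawn from $m$.

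The space $Z^n$ is a contractible length space, so all unital embeddings of $C(Z^n)$ into $B$ agree on $\uK$. Theorem~\ref{thm:a} therefore gives $d_U(\varphi,\psi)|_\cL\le W_\infty(\varphi,\psi)$.

Conversely, Lemma~\ref{lem:easy} and compactness of the nucleus of $C(Z)$ give
\[
d_U(\varphi,\psi)|_\cL\ge d_U(\varphi\iota_n,\psi\iota_n)\ge W_\infty\big((1-2^{-n})\mu_\tau+2^{-n}m,\ (1-2^{-n})\nu_\tau+2^{-n}m\big)
\]
for all $n$ and $\tau$. Let $n\to\infty$ and use lower semicontinuity of $W_\infty$.
\end{proof}

\begin{remark}
The quantum intertwining gap is complete at the level of trace spaces by \cite[Theorem 3.12]{J25}. In \cite[Corollary 3.15]{J25}, this is lifted to classifiable tracial $\fp$-Wasserstein spaces, $\fp<\infty$, with the ordered $K$-theory of $\mathbb{C}$, over contractible Alexandrov spaces with bounds on curvature, dimension, diameter and volume. The only role of these geometric hypotheses is to ensure that the limit space is again observed by such an algebra. By the first part of Theorem~\ref{thm:d}, the same argument gives completeness over the class of all nonempty compact metric spaces.
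\end{remark}

\end{document}
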